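\documentclass[12pt]{amsart}
\usepackage{a4wide,enumerate,amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\H}{\mathbb{H}}
\renewcommand{\O}{\mathbb{O}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\g}[1]{\mathfrak{#1}}
\newcommand{\s}[1]{\mathsf{#1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cas}{cas}

\begin{document}
\title[Totally geodesic submanifolds in products of classical spaces]{Totally geodesic submanifolds in\\ products of classical symmetric spaces}
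\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify, up to congruence, the totally geodesic submanifolds of any product of classical symmetric spaces of arbitrary rank and Cayley hyperbolic planes. We also determine, for every irreducible Hermitian symmetric space, the constant K\"ahler angles of its totally geodesic submanifolds. The angles that occur in some such space are exactly those with rational cosine.
\end{abstract}

\maketitle

\section{Introduction}
Finding the totally geodesic submanifolds of a symmetric space is one of the basic classification problems in submanifold geometry. Wolf \cite{Wolf} solved it in rank one, and Rodr\'iguez-V\'azquez \cite[Theorem~A]{RV} solved it for products of rank one spaces. In \cite{RV}, the semisimple part of a submanifold is encoded by a Young tableau whose boxes correspond to factors of the ambient space. This is possible because at most one factor of the submanifold projects non-trivially to a given ambient factor, a property that fails in higher rank \cite[Remark~3.7]{RV}.

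In this article we remove the restriction on the rank for all classical spaces, and we obtain complete invariants for congruence. We let each ambient factor occupy a block of columns instead of a single box, and we fill the columns with highest weights. The resulting arrays are called weight tableaux (see \S\ref{sub:tableaux}). As an illustration, take
\[M=\s{SL}_4(\R)/\s{SO}_4\times \s{SU}_{2,3}/\s S(\s U_2\times\s U_3),\]
with the metric $\tr(XY)$ on both factors.

\begin{figure}[h]
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{r|c||c|c|l}
\multicolumn{1}{c}{}&\multicolumn{1}{c}{}&\multicolumn{1}{c}{$-$}&\multicolumn{1}{c}{$+$}&\\ \cline{2-4}
$\g{sl}_2(\R)$&$\mathbf 2$&$\mathbf 3$&$\mathbf 1$&$\R\s H^2$ of curvature $-1/3$\\ \cline{2-4}
$\g{sl}_2(\R)$&$\mathbf 2$&$\mathbf 1$&$\mathbf 2$&$\R\s H^2$ of curvature $-2/3$\\ \cline{2-4}
\end{tabular}
\caption{A weight tableau adapted to $M$. The entry $\mathbf d$ is the highest weight of the irreducible module of dimension $d$.}
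\label{fig:ex}
\end{figure}

The rows of the tableau $T$ in Figure~\ref{fig:ex} are the factors of a totally geodesic submanifold $\Sigma_T$. The first block says that $\g{sl}_2(\R)\oplus\g{sl}_2(\R)$ acts on $\R^4$ by $\mathbf 2\otimes\mathbf 2$. The second block splits $\C^{2,3}$ into a summand of signature $(1,2)$ and a summand of signature $(1,1)$. Both factors of $\Sigma_T$ project non-trivially to both factors of $M$. The tableaux adapted to a given space are described by the arithmetic conditions (T1)--(T5) of \S\ref{sub:weights}.

\begin{theoremA}
Let $M=M_1\times\cdots\times M_r$, where each $M_i$ is an irreducible symmetric space of non-compact type which is either classical, of any rank, or the Cayley hyperbolic plane. Then $T\mapsto\Sigma_T$ induces a bijection from the equivalence classes of weight tableaux adapted to $M$ onto the congruence classes of totally geodesic submanifolds of $M$. The metric of $\Sigma_T$ is read off from $T$ by Proposition~\ref{prop:metric}.
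\end{theoremA}

By duality, the same holds for simply connected spaces of compact type. Every rank one space is allowed as a factor, and even for such factors we obtain more than \cite{RV}. There it is shown that a Young tableau determines the isometry type. We show that it need not determine the congruence class, and we find the missing invariant (Corollary~\ref{cor:rankone}). For the sixteen exceptional spaces of rank at least two we do not obtain a classification up to congruence. When they occur as factors, we reduce the classification up to isometry to a finite recursion (Corollary~\ref{cor:exc}).

Let us place this among the known results. Irreducible spaces of rank two were treated by Chen and Nagano \cite{CN} and by Klein \cite{K1,K2,K3}. In higher rank, classifications are available for special classes of submanifolds. These include the maximal non-semisimple ones \cite{BO}, the maximal ones in exceptional spaces \cite{KRV}, and surfaces in classical spaces \cite{Mashimo}. Rigidity questions for products of non-positively curved manifolds are studied in \cite{Hanson}. The tools behind Theorem~A are classical. Subalgebras of classical Lie algebras were described through representations by Malcev \cite{Malcev}, Dynkin \cite{Dynkin} and, over the reals, Karpelevich \cite{Kar}. Satake \cite{Satake} used the same approach for holomorphic embeddings. The bookkeeping with antiunitary operators comes from \cite{Dyson,AZ}. Our contribution is a single parametrization up to congruence that covers all ten classical series, their products, and submanifolds with flat factors.

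Our second result concerns Hermitian symmetric spaces. Following \cite{RV}, let $\mathcal J_r$ be the set of constant K\"ahler angles of totally geodesic submanifolds in non-flat irreducible Hermitian symmetric spaces of rank $r$, and let $\mathcal J=\bigcup_r\mathcal J_r$. The sets $\mathcal J_1$ and $\mathcal J_2$ follow from the work of Wolf and Klein. The proof of \cite[Theorem~B]{RV} shows that $\mathcal J$ contains every angle with rational cosine, and that article poses the problem of computing $\mathcal J$ or $\mathcal J_r$. We compute both.

\begin{theoremB}
An angle $\varphi\in[0,\pi/2]$ belongs to $\mathcal J_r$ if and only if
\[\cos\varphi=\frac{\bigl|\sum_{d_j\text{ even}}\varepsilon_jd_j/2\bigr|}{\sum_j\binom{d_j+1}{3}}\]
for some signs $\varepsilon_j=\pm1$ and integers $d_1,\dots,d_l\ge2$, $l\ge 1$, with $\sum_j\lfloor d_j/2\rfloor\le r$. Moreover, $\mathcal J=\arccos(\mathbb Q\cap[0,1])$, and the cardinality of $\mathcal J_r$ lies between two positive constant multiples of $r^4$.
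\end{theoremB}

For instance, the cosines of the elements of $\mathcal J_3$ are
\begin{equation}\label{eq:J3}
0,\ \tfrac1{21},\ \tfrac3{35},\ \tfrac1{11},\ \tfrac19,\ \tfrac17,\ \tfrac15,\ \tfrac3{11},\ \tfrac13,\ 1.
\end{equation}
Theorem~\ref{th:each} gives the set of angles of each individual space, including the exceptional ones.

The article is organized as follows. In Section~\ref{sect:products} we reduce the congruence problem in a product to a problem about homomorphisms into each factor, and we solve the latter in rank one. In Section~\ref{sect:classical} we solve it for the classical spaces and prove Theorem~A. In Section~\ref{sect:hermitian} we reduce the computation of K\"ahler angles to surfaces and prove Theorem~B.

\section{Totally geodesic submanifolds in products of symmetric spaces}
\label{sect:products}
We refer to \cite{Helgason} for the general theory. Totally geodesic submanifolds are taken to be connected and complete, and congruence refers to the full isometry group.

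\subsection{Models and morphisms}
Let $M$ be a symmetric space of non-compact type with base point $o$. Let $\g g=\g k\oplus\g p$ be the Cartan decomposition of its isometry algebra, and let $\theta$ be the Cartan involution. Totally geodesic submanifolds through $o$ correspond to Lie triple systems in $\g p$.

A \emph{model} is a real Lie algebra with an involution, again written $\theta$, of the form
\[\g h=\g a\oplus\g h_1\oplus\cdots\oplus\g h_k .\]
Here $\g a$ is the center and $\theta=-1$ on $\g a$, while each $\g h_j$ is a non-compact simple ideal on which $\theta$ is a Cartan involution. We write $\g n=\g a\oplus\g n_1\oplus\cdots\oplus\g n_k$ for the $(-1)$-eigenspace. The fixed subalgebra is $\g h^\theta=[\g n,\g n]$. We denote by $\mathcal B_j$ the Killing form of $\g h_j$, and by $N_j$ the corresponding symmetric space.

A \emph{morphism} is a Lie algebra homomorphism that commutes with $\theta$. An injective morphism $\rho\colon\g h\to\g g$ gives a Lie triple system $\rho(\g n)$, and hence a totally geodesic submanifold $\Sigma_\rho$. Up to rescaling the factors, $\Sigma_\rho$ is isometric to $\g a\times N_1\times\cdots\times N_k$.

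\begin{lemma}\label{lem:model}
Every totally geodesic submanifold of $M$ is congruent to some $\Sigma_\rho$. Two submanifolds $\Sigma_\rho$ and $\Sigma_{\rho'}$ are congruent if and only if $\rho'\circ\alpha=\Ad(g)\circ\rho$ for some isomorphism of models $\alpha$ and some $g\in\Isom(M)_o$.
\end{lemma}
\begin{proof}
Let $\g m\subset\g p$ be a Lie triple system. The subalgebra $\g h=[\g m,\g m]\oplus\g m$ is $\theta$-invariant. Hence it is reductive, its center is $\theta$-invariant, and $\theta$ restricts to a Cartan involution of each simple ideal. An ideal of $\g h$ contained in $\g k$ commutes with $\g m$. It is therefore orthogonal to $[\g m,\g m]$ for the Killing form of $\g g$, and so it is zero. Thus $\g h$ is a model.

Transvections of $M$ act transitively on each totally geodesic submanifold. So $\Sigma_\rho$ and $\Sigma_{\rho'}$ are congruent if and only if some $g\in\Isom(M)_o$ carries one tangent space at $o$ to the other. These tangent spaces generate the images of $\rho$ and $\rho'$, which gives the second assertion.
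\end{proof}

Now let $M=M_1\times\cdots\times M_r$ with each $M_i$ irreducible, and identify isometric factors with each other. Let $\mathcal C(\g h,M_i)$ be the set of all morphisms $\g h\to\g g_i$, injective or not, modulo the group $\Aut(\g g_i,\theta)$ of automorphisms that commute with $\theta$.

\begin{proposition}\label{prop:product}
The congruence classes of totally geodesic submanifolds of $M$ are in bijection with the tuples
\[(\g h;[\rho_1],\dots,[\rho_r]),\qquad[\rho_i]\in\mathcal C(\g h,M_i),\qquad\textstyle\bigcap_i\Ker\rho_i=0,\]
taken up to isomorphisms of models and permutations of isometric factors of $M$. The induced metric on $\g n$ is the sum of the metrics pulled back by the $\rho_i$.
\end{proposition}
\begin{proof}
A morphism into $\bigoplus_i\g g_i$ is the same as a tuple of morphisms into the $\g g_i$. By the uniqueness of the de Rham decomposition, $\Isom(M)_o$ is generated by the groups $\Isom(M_i)_o=\Aut(\g g_i,\theta)$ and the permutations of isometric factors. Now apply Lemma~\ref{lem:model}.
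\end{proof}

\subsection{Factors of rank one}
Let $M=\F\s H^n$, where $n\ge2$ and $\F\in\{\R,\C,\H,\O\}$, with $n=2$ if $\F=\O$. By \cite{Wolf}, every non-flat totally geodesic submanifold $L$ of $M$ is congruent to exactly one of the following:
\begin{itemize}
\item a standard $\F'\s H^l$, with $\F'\subset\F$ and $2\le l\le n$;
\item an $\R\s H^l\subset\F\s H^1$, with $2\le l\le\dim_\R\F$.
\end{itemize}
We call $L$ \emph{chiral} if it is congruent to $\H\s H^1\subset\H\s H^n$ or to $\O\s H^1\subset\O\s H^2$. A \emph{box} for $\g h$ and $M$ is one of the following data:
\begin{enumerate}[(a)]
\item a linear form $\xi\in\g a^*$, possibly zero, taken up to sign;
\item an index $j$ and a congruence class of submanifolds $L$ homothetic to $N_j$, together with an orientation of $\g n_j$ if $L$ is chiral.
\end{enumerate}

\begin{lemma}\label{lem:box}
The set $\mathcal C(\g h,\F\s H^n)$ is in bijection with the set of boxes.
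\end{lemma}
\begin{proof}
The image of a morphism $\rho$ is the direct sum of the images of $\g a,\g h_1,\dots,\g h_k$. Since the rank is one, at most one of these images is non-zero. If all the $\g h_j$ are killed, then $\rho(X)=\xi(X)H$ on $\g a$ for a unit vector $H\in\g p$. The isotropy group is transitive on unit vectors, so this gives (a).

Otherwise $\rho$ maps a single $\g h_j$ isomorphically onto the algebra of some $L$. Two such morphisms with the same image differ by an element of $\Isom(L)_o$. They are equivalent exactly when this element extends to an isometry of $M$. Elements of the identity component always extend. The group $\Isom(L)_o$ is connected unless $L$ is real or complex hyperbolic, and in those cases it has two components.

For a standard $\R\s H^l$, the second component is reached by changing the sign of a coordinate. For a standard $\C\s H^l$, it is reached by applying to all coordinates an automorphism of $\F$ that restricts to conjugation on $\C$. Finally, the stabilizer of $\F\s H^1$ in $\Isom(M)_o$ acts on $T_o\F\s H^1$ as $\s O_2$, $\s{SO}_4$ or $\s{SO}_8$ for $\F=\C$, $\H$ or $\O$, respectively. So the orientation of $\R\s H^l\subset\F\s H^1$ can be reversed unless $L$ is chiral.

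It follows that a chiral $L$ accounts for exactly two classes. They are distinguished by the orientation of $\g n_j$ pulled back from a fixed orientation of $L$. This gives (b).
\end{proof}

Recall that a Young tableau in the sense of \cite{RV} arranges some of the factors of $M$ into rows. It assigns to each of these factors a class of non-flat totally geodesic submanifolds, and the submanifolds in one row must be homothetic. The order of the rows, and the order within a row, are irrelevant here.

\begin{corollary}\label{cor:rankone}
Let all the factors of $M$ have rank one. Up to permutations of isometric factors, the congruence classes of totally geodesic submanifolds of $M$ are in bijection with the following data:
\begin{enumerate}[i)]
\item a possibly empty Young tableau, involving all but $l$ of the factors, for some $l\ge0$;
\item for each row, an unordered division of its chiral boxes into two possibly empty sets;
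\item a linear subspace of $\R^l$, up to changing the signs of coordinates.
\end{enumerate}
\end{corollary}
\begin{proof}
Combine Proposition~\ref{prop:product} and Lemma~\ref{lem:box}. The boxes of type (b) with index $j$ form a row. An automorphism of $\g h_j$ either preserves all the orientations in that row or reverses all of them. Both cases occur when the row has a chiral box. The boxes of type (a) define an injective linear map $\g a\to\R^l$ up to signs, and modulo $\s{GL}(\g a)$ this is the same as its image.
\end{proof}

For example, in the product of $r$ copies of $\H\s H^2$, the single row with $r$ boxes $\H\s H^1\subset\H\s H^2$ corresponds to $\lfloor r/2\rfloor+1$ mutually isometric but non-congruent submanifolds.

\section{Totally geodesic submanifolds in\\ products of classical symmetric spaces}
\label{sect:classical}
In this section we compute $\mathcal C(\g h,M)$ for each irreducible classical space $M$.

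\subsection{The ten classical series}
Let $V$ be a Hermitian vector space of dimension $n$. We consider antiunitary operators $C$ and $B$, with $C^2=c\in\{\pm1\}$ and $B^2=b\in\{\pm1\}$, and a unitary involution $S$. We write $p$ and $q$ for the multiplicities of the eigenvalues $1$ and $-1$ of $S$. A \emph{structure} on $V$ consists of none of these operators, of exactly one, or of all three subject to $B=SC$. In the last case we call the structure \emph{full}, and then
\[CS=bc\,SC.\]
Let $\g g$ be the real Lie algebra of traceless endomorphisms $X$ that satisfy
\begin{equation}\label{eq:rel}
CX=XC,\qquad BX=-X^*B,\qquad SX=-X^*S
\end{equation}
for the operators that are present, and put $\theta X=-X^*$. Table~\ref{tab:ten} lists the resulting algebras. Let $K$ be the group of unitary maps that commute with the operators of the structure.

\begin{table}[h]
\renewcommand{\arraystretch}{1.2}
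\begin{tabular}{|l|l||l|l|}\hline
Structure&$\g g$&Structure&$\g g$\\ \hline
none&$\g{sl}_n(\C)$&$S$&$\g{su}_{p,q}$\\
$C$, $c=1$&$\g{sl}_n(\R)$&full, $(c,b)=(1,1)$&$\g{so}_{p,q}$\\
$C$, $c=-1$&$\g{sl}_{n/2}(\H)$&full, $(c,b)=(-1,-1)$&$\g{sp}_{p/2,q/2}$\\
$B$, $b=1$&$\g{so}_n(\C)$&full, $(c,b)=(1,-1)$&$\g{sp}_{n/2}(\R)$\\
$B$, $b=-1$&$\g{sp}_{n/2}(\C)$&full, $(c,b)=(-1,1)$&$\g{so}^*_n$\\ \hline
\end{tabular}
\vspace{0.2cm}
\caption{The classical real Lie algebras.}
\label{tab:ten}
\end{table}

For each irreducible classical space $M$ we fix one such presentation of its isometry algebra, using $\g{so}_{2,6}$ rather than the isomorphic algebra $\g{so}^*_8$. The metric of $M$ on $\g p$ is $\kappa\tr(XY)$ for some $\kappa>0$.

\subsection{Weights and blocks}\label{sub:weights}
Fix a model $\g h$. By a \emph{module} we mean a representation $\rho$ of $\g h$ on a finite-dimensional Hermitian space such that $\rho(\theta X)=-\rho(X)^*$. A \emph{structured module} also carries a structure for which every $\rho(X)$ satisfies \eqref{eq:rel}. Thus a morphism $\g h\to\g g$ is the same as a traceless action that makes $V$ a structured module.

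Modules are orthogonal sums of irreducible modules, and isomorphic modules are unitarily isomorphic. The irreducible modules $V_\lambda$ are indexed by the \emph{weights}
\[\lambda=(\xi_\lambda,\mu_1,\dots,\mu_k),\]
where $\xi_\lambda\in\g a^*$ and $\mu_j$ is a dominant integral weight of $\g h_j\otimes\C$.

For a module $U$, let $\overline U$ be the conjugate module, and let $U^\theta$ be $U$ with the action $\rho\circ\theta$. The dual of $U$ is $\overline U{}^\theta$. These operations induce involutions $\bar\lambda$, $\lambda^\theta$ and $\lambda^*$ on the set of weights, and each is the composite of the other two. Schur's lemma gives the following operators on $V_\lambda$ satisfying \eqref{eq:rel}.
\begin{itemize}
\item If $\bar\lambda=\lambda$, there is an antiunitary $C_\lambda$, unique up to a phase. Its square is a sign $c(\lambda)$.
\item If $\lambda^*=\lambda$, there is an antiunitary $B_\lambda$, unique up to a phase. Its square is a sign $b(\lambda)$.
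\item If $\lambda^\theta=\lambda$, there are exactly two unitary involutions $\pm S_\lambda$.
\end{itemize}
A \emph{signed weight} is a pair $\nu=(\lambda,S_\lambda)$, where $\lambda=\lambda^\theta$ and $S_\lambda$ is one of the two involutions. We put $-\nu=(\lambda,-S_\lambda)$ and $\sigma(\nu)=\tr S_\lambda$, and we let $\bar\nu$ be the signed weight of $(\overline{V_\lambda},S_\lambda)$. If also $\lambda=\bar\lambda$, then $C_\lambda S_\lambda=\pm S_\lambda C_\lambda$, and $S_\lambda C_\lambda$ is a choice of $B_\lambda$. Squaring it determines the sign, and we get
\begin{equation}\label{eq:eta}
C_\lambda S_\lambda=b(\lambda)c(\lambda)\,S_\lambda C_\lambda,\qquad \bar\nu=b(\lambda)c(\lambda)\,\nu .
\end{equation}

\begin{remark}
All these quantities are explicitly known. The three involutions and the signs $b(\lambda)$, $c(\lambda)$ are read off from the Dynkin and Satake diagrams; see \cite{Oni}. Weyl's formula gives $\dim V_\lambda$, and a closed formula of the same kind for $|\sigma(\nu)|$ is proved in \cite{KVX}. These formulas are needed only to list tableaux, not in the proofs below.
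\end{remark}

A \emph{column} is a signed weight if $S$ is present and the underlying weight is fixed by $\theta$. In all other cases it is a weight. A \emph{block} is a finite multiset of columns. We write $m(\lambda)$ for the number of its columns with underlying weight $\lambda$, and $m(\nu)$ for the number of its columns equal to $\nu$.

Every structured module has a block. Write the module as $\bigoplus_\lambda V_\lambda\otimes W_\lambda$ and put $m(\lambda)=\dim W_\lambda$. If $S$ is present and $\nu=(\lambda,S_\lambda)$, then $S$ acts on the corresponding summand as $S_\lambda\otimes S'$ for a unitary involution $S'$ of $W_\lambda$. We let $m(\pm\nu)$ be the multiplicity of the eigenvalue $\pm1$ of $S'$.

We say that a block is \emph{adapted} to $M$ if it satisfies the following conditions.
\begin{enumerate}[(T1)]
\item $\sum_\lambda m(\lambda)\dim V_\lambda=n$ and $\sum_\lambda m(\lambda)(\dim V_\lambda)\,\xi_\lambda=0$. If $S$ is present, also $\sum_\nu m(\nu)\sigma(\nu)=p-q$.
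\item If $C$ is present, then $m(\bar\lambda)=m(\lambda)$, and $m(\lambda)$ is even whenever $\bar\lambda=\lambda$ and $c(\lambda)\ne c$.
\item If $B$ is present, then $m(\lambda^*)=m(\lambda)$, and $m(\lambda)$ is even whenever $\lambda^*=\lambda$ and $b(\lambda)\ne b$.
\item If $S$ is present, then $m(\lambda^\theta)=m(\lambda)$.
\item If the structure is full, then $m(\bar\nu)=m(bc\,\nu)$ for all $\nu=(\lambda,S_\lambda)$. Moreover, $m(\nu)$ is even whenever $\bar\lambda=\lambda$, $c(\lambda)\ne c$ and $b(\lambda)\ne b$.
\end{enumerate}
In the next two lemmas we fix which operators are present and the signs $b$ and $c$.

\begin{lemma}\label{lem:unique}
If two structured modules have the same block, then there is a unitary map between them that intertwines the actions and the structures.
\end{lemma}
\begin{proof}
We first find a unitary isomorphism of modules that intertwines the operators $S$, if they are present. On an isotypic component with $\lambda=\lambda^\theta$, such a map exists because the numbers $m(\pm\nu)$ agree. For a pair $\lambda\ne\lambda^\theta$, choose any unitary isomorphism between the $\lambda$-components and transport it by the operators $S$ to the $\lambda^\theta$-components.

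We may now assume that the two modules and the operators $S$ coincide. It remains to compare two antiunitary operators $A$ and $A'$. These are the operators $C$ if $C$ is present, and the operators $B$ otherwise. The unitary map $u=A'A^{-1}$ commutes with $\g h$ and with $S$. From $A'^2=A^2$ we get $uAu=A$. Hence, if $ux=\zeta x$, then $Ax=\bar\zeta\,uAx$. So $A$ preserves each eigenspace of $u$.

Let $v$ act on the $\zeta$-eigenspace of $u$ as a chosen square root of $\zeta$. Then $v$ is unitary and is a polynomial in $u$, so it commutes with $\g h$ and with $S$. Since $A$ is antilinear, $vAv^{-1}=v^2A=A'$.
\end{proof}

\begin{lemma}\label{lem:exist}
A block is the block of a structured module if and only if it satisfies \emph{(T2)--(T5)}.
\end{lemma}
\begin{proof}
We begin with necessity. The operators $C$, $B$ and $S$ map the $\lambda$-component onto the components of $\bar\lambda$, $\lambda^*$ and $\lambda^\theta$, respectively. If $\lambda=\bar\lambda$, then $C=C_\lambda\otimes C'$ on $V_\lambda\otimes W_\lambda$, where $C'$ is antiunitary with square $c\,c(\lambda)$. When this square is $-1$, the dimension of $W_\lambda$ is even. The same argument applies to $B$. This gives (T2)--(T4).

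If the structure on a module $U$ is full, then $C$ is an isomorphism from $(\overline U,S)$ to $(U,bc\,S)$. This gives the first part of (T5). In the situation of the second part, $b(\lambda)c(\lambda)=bc$, so $C'$ commutes with $S'$ by \eqref{eq:eta}. As $C'^2=-1$, both eigenspaces of $S'$ have even dimension.

For sufficiency we use three doubling constructions, starting from a module $U$.
\begin{itemize}
\item The module $U\oplus\overline U$ carries $C(x,y)=(cy,x)$. If $U$ has an operator $S$, then $C$ and $S\oplus bc\,S$ generate a full structure.
\item The module $U\oplus\overline U{}^\theta$ carries $B(x,y)=(by,x)$.
\item The module $U\oplus U^\theta$ carries $S(x,y)=(y,x)$. If $U$ has an operator $A$ of type $C$ or $B$, then $S$ and $A\oplus bc\,A$ generate a full structure.
\end{itemize}
If no operator is present there is nothing to prove. Suppose that exactly one is present. Then the relevant condition says that the block is a union of single columns whose modules already carry the required operator, and of pairs of columns obtained by doubling. We take the direct sum of the corresponding modules.

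Now suppose that the structure is full. We treat separately each orbit of a weight $\lambda$ under the three involutions, and take the direct sum.

\emph{Case $\lambda\neq\lambda^\theta$.} If $\lambda=\bar\lambda$ or $\lambda=\lambda^*$, let $U$ be the sum of $m(\lambda)$ copies of $V_\lambda$. Otherwise let $U$ be the sum of $m(\lambda)$ copies of $V_\lambda\oplus V_{\bar\lambda}$. By the case of a single operator, $U$ carries an operator $C$ or $B$ with the required square. The third doubling contains each weight of the orbit $m(\lambda)$ times.

\emph{Case $\lambda=\lambda^\theta\ne\bar\lambda$.} The first doubling of a column $\nu$ has block $\{\nu,bc\,\bar\nu\}$. By (T5), the columns over this orbit can be grouped into such pairs.

\emph{Case $\lambda=\lambda^\theta=\bar\lambda$.} If $c(\lambda)=c$ and $b(\lambda)=b$, then each column is itself a structured module. Otherwise, by \eqref{eq:eta}, the first doubling of $\nu$ has block $\{\nu,\nu\}$ when both signs differ, and block $\{\nu,-\nu\}$ when exactly one differs. Again (T5) says that the columns can be grouped into such pairs.
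\end{proof}

\begin{proposition}\label{prop:blocks}
Passing to the block gives a bijection from the $K$-conjugacy classes of morphisms $\g h\to\g g$ onto the blocks adapted to $M$.
\end{proposition}
\begin{proof}
The block of a morphism satisfies (T2)--(T5) by Lemma~\ref{lem:exist}. Condition (T1) computes the dimension, the trace of the action of $\g a$, and $\tr S$. Injectivity is Lemma~\ref{lem:unique}.

Conversely, by Lemma~\ref{lem:exist}, an adapted block comes from a structured module. By (T1), this module has a traceless action, has dimension $n$, and satisfies $\tr S=p-q$ if $S$ is present. Lemma~\ref{lem:unique}, applied to the zero Lie algebra, identifies its underlying space and structure with those of $V$.
\end{proof}

To pass from $K$ to the full isotropy group, we introduce the following \emph{moves} on adapted blocks.
\begin{enumerate}[(M1)]
\item Replace every column by its conjugate.
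\item Replace every unsigned column $\lambda$ by $\lambda^\theta$.
\item If $S$ is present and $p=q$, replace every signed column $\nu$ by $-\nu$.
\item If $\g g$ is $\g{so}_{4,4}$ or $\g{so}_8(\C)$, replace the block of $\rho$ by that of $\beta_\pm\circ\rho$. Here $\beta_\pm\in\Aut(\g g,\theta)$ are fixed triality automorphisms that pull $V$ back to the two half-spin modules.
\end{enumerate}

\begin{proposition}\label{prop:moves}
The set $\mathcal C(\g h,M)$ is in bijection with the set of adapted blocks modulo moves.
\end{proposition}
\begin{proof}
Regard $\g g$ as a model. Consider the structured $\g g$-modules $\overline V$ and $V^\theta$. If $S$ is present and $p=q$, consider also $V$ with the signs of $S$ and $B$ reversed. As in the previous proof, each of these can be identified with $V$ as a space with structure. They therefore define injective morphisms $\g g\to\g g$, that is, elements $\alpha_1,\alpha_2,\alpha_3$ of $\Aut(\g g,\theta)$. Replacing $\rho$ by $\alpha_i\circ\rho$ changes its block by the move (M$i$). It suffices to show that $\Aut(\g g,\theta)$ is generated by $\Ad(K)$, the $\alpha_i$ and, where they are defined, the $\beta_\pm$.

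Let $\alpha\in\Aut(\g g,\theta)$, and let $\varpi$ be the highest weight of $V$. The highest weight of the pull-back $V\circ\alpha$ is the image of $\varpi$ under a symmetry of the Dynkin diagram of $\g g\otimes\C$. Outside type $D_4$, it is therefore one of $\varpi,\bar\varpi,\varpi^\theta,\varpi^*$. The same holds for $\g{so}_{p,q}$ with $p+q=8$ and $p\neq q$, because $V$ is of real type and the half-spin modules are not. For $\g{so}_{4,4}$ and $\g{so}_8(\C)$, it holds after replacing $\alpha$ by $\alpha\beta_\pm^{-1}$ if necessary.

Composing with $\alpha_1$ and $\alpha_2$, we may thus assume that $V\circ\alpha\cong V$. The blocks of $\alpha$ and of the identity then consist of one column each, and these columns agree up to sign. If the signs differ, (T1) forces $p=q$, and we compose with $\alpha_3$. Now $\alpha\in\Ad(K)$ by Proposition~\ref{prop:blocks}.
\end{proof}

Let $\cas(\mu_j)=\langle\mu_j,\mu_j+2\delta_j\rangle$ be the eigenvalue of the Casimir element of $\mathcal B_j$. Here $\delta_j$ is half the sum of the positive roots of $\g h_j\otimes\C$, and the inner product is dual to the Killing form.

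\begin{proposition}\label{prop:metric}
A morphism with a given block pulls the metric of $M$ back to the form
\[\kappa\sum_\lambda m(\lambda)\dim V_\lambda\Bigl(\xi_\lambda^2+\sum_{j=1}^k\frac{\cas(\mu_j)}{\dim\g h_j}\,\mathcal B_j\Bigr)\]
on $\g n$. In rank one, a box of type \emph{(a)} gives the form $\xi^2$, and a box of type \emph{(b)} gives the metric on $\g n_j$ for which $N_j$ is isometric to $L$. In a product, these contributions are added.
\end{proposition}
\begin{proof}
The real part of the trace form of $V_\lambda$ is invariant under $\ad\g h$ and under $\theta$. Hence $\g a,\g h_1,\dots,\g h_k$ are mutually orthogonal for it, and on $\g h_j$ it equals $t\mathcal B_j$ for some real $t$. Taking the trace of the Casimir element gives $t\dim\g h_j=\cas(\mu_j)\dim V_\lambda$. On $\g a$ the form is $(\dim V_\lambda)\,\xi_\lambda^2$. The remaining assertions follow from the proof of Lemma~\ref{lem:box} and from Proposition~\ref{prop:product}.
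\end{proof}

\subsection{Weight tableaux}\label{sub:tableaux}
Let $M=M_1\times\cdots\times M_r$ be as in Theorem~A. A \emph{weight tableau adapted to $M$} consists of a model $\g h$, an adapted block for each classical factor, and a box for each Cayley hyperbolic plane. We display it with one row for $\g a$ and one row for each $\g h_j$, a box being entered in the row to which it refers. We impose two conditions:
\begin{itemize}
\item the entries in the row of $\g a$ span $\g a^*$;
\item the row of each $\g h_j$ has a non-zero entry.
\end{itemize}

Two tableaux are \emph{equivalent} if they are related by a sequence of the following operations: a move within one block, an exchange of the blocks or boxes of two isometric factors, and transport along an isomorphism of models. For a fixed model, the last operation is the action of $\s{GL}(\g a)$ together with a finite group. Indeed, the identity component of $\Aut(\g h_1\oplus\cdots\oplus\g h_k,\theta)$ is generated by $\exp(\ad\g h^\theta)$, and it fixes all columns and boxes.

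Given a tableau $T$, choose morphisms $\rho_i\colon\g h\to\g g_i$ with the prescribed blocks or boxes, and put $\Sigma_T=\Sigma_{(\rho_1,\dots,\rho_r)}$.

\begin{proof}[Proof of Theorem~A]
By Lemma~\ref{lem:box} and Proposition~\ref{prop:moves}, the set $\mathcal C(\g h,M_i)$ consists of the boxes if $M_i=\O\s H^2$, and of the adapted blocks modulo moves if $M_i$ is classical. The intersection $\bigcap_i\Ker\rho_i$ is the sum of the common kernel of the entries in the row of $\g a$ and of those ideals $\g h_j$ whose row is zero. So the two conditions on a tableau say exactly that this intersection vanishes. The theorem now follows from Propositions~\ref{prop:product} and~\ref{prop:metric}.
\end{proof}

We finish with the remaining exceptional factors. We use \cite[Theorem~A]{KRV}, which lists the isometry types of the maximal totally geodesic submanifolds of every irreducible exceptional space.

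\begin{corollary}\label{cor:exc}
For any symmetric space $M$ of non-compact type, the isometry types of its totally geodesic submanifolds are obtained in finitely many steps from the adapted blocks and the tables of \cite{KRV}, by the rules \emph{i)--iii)} below.
\end{corollary}
\begin{proof}
Fix a semisimple model $\g h$; only finitely many satisfy $\dim\g h\le\dim\g g$. We allow $M$ to have a Euclidean factor. Let $\mathcal Q(M)$ be the set of tuples $(t_1,\dots,t_k,e)$ for which there exist a morphism $\rho$ that pulls the metric back to $\sum_jt_j\mathcal B_j$ and an $e$-dimensional abelian subspace $E\subset\g p$ commuting with $\rho(\g h)$. For positive $t_j$, such a tuple lies in $\mathcal Q(M)$ exactly when $M$ contains a totally geodesic copy of $\R^e\times\prod_j(N_j,t_j\mathcal B_j)$. We have the following rules.
\begin{enumerate}[i)]
\item $\mathcal Q(M\times M')=\mathcal Q(M)+\mathcal Q(M')$, because $E$ lies in the sum of its two projections, which are abelian and commute with $\rho(\g h)$. Also $\mathcal Q(\R)=\{(0,\dots,0,e):e=0,1\}$.
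\item If $M$ is irreducible and classical, then $\mathcal Q(M)$ is given by Proposition~\ref{prop:metric}, applied to the adapted blocks for $\R^e\oplus\g h$ whose entries $\xi_\lambda$ span $(\R^e)^*$. There are finitely many choices for the entries $\mu_j$ and the signs, and the conditions on the $\xi_\lambda$ are then linear algebra.
\item If $M$ is irreducible and exceptional, then either $\rho(\g n)\oplus E=\g p$, or this Lie triple system lies in a maximal one. In the first case $e=0$, a single $t_j$ is non-zero, and $(N_j,t_j\mathcal B_j)$ is isometric to $M$. So $\mathcal Q(M)$ consists of these tuples and of the sets $\mathcal Q(\Sigma)$, where $\Sigma$ runs over the maximal totally geodesic submanifolds.
\end{enumerate}
The recursion terminates because the dimension decreases.
\end{proof}

\section{K\"ahler angles in Hermitian symmetric spaces}
\label{sect:hermitian}
In this section $M$ is an irreducible Hermitian symmetric space of rank $r$. By duality we may assume that it is of non-compact type. Its complex structure on $\g p$ is $J=\ad Z$, with $Z$ in the center of $\g k$.

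Let $\Sigma$ be a totally geodesic submanifold of positive dimension through $o$, and let $\pi_\Sigma$ be the orthogonal projection onto $T_o\Sigma$. Then $\Sigma$ has \emph{constant K\"ahler angle} $\varphi\in[0,\pi/2]$ if $|\pi_\Sigma JX|=\cos\varphi\,|X|$ for all $X\in T_o\Sigma$. Let $\mathcal J(M)$ be the set of angles that arise in this way. It contains $\pi/2$, the angle of a geodesic.

Let $(\cdot,\cdot)$ be the multiple of the Killing form of $\g g$ for which the coroots of long roots have squared length $2$. Let $\g s=\g{su}_{1,1}$ and $z=\frac i2\operatorname{diag}(1,-1)\in\g s$. For a morphism $\rho\colon\g s\to\g g$, put
\[\tau(\rho)=-2(Z,\rho z),\qquad I(\rho)=-2(\rho z,\rho z).\]
These are a normalization of the Toledo invariant of $\rho$, and the Dynkin index of $\rho$.

\begin{lemma}\label{lem:surface}
The set $\mathcal J(M)$ consists of $\pi/2$ and the angles $\arccos\bigl(|\tau(\rho)|/I(\rho)\bigr)$ of the non-zero morphisms $\rho\colon\g s\to\g g$.
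\end{lemma}
\begin{proof}
Let $\g h\subset\g g$ be the model of $\Sigma$, and let $Z'$ be the orthogonal projection of $Z$ onto $\g h^\theta$. For $X,Y\in\g n$ we have
\[(JX,Y)=(Z,[X,Y])=(Z',[X,Y])=([Z',X],Y).\]
So $\pi_\Sigma J=\ad Z'$ on $\g n$. For $\g h=\rho(\g s)$ we have $Z'=\frac{\tau(\rho)}{I(\rho)}\rho z$, and $\ad\rho z$ is an orthogonal complex structure on $\g n$. Thus $\Sigma_\rho$ has the stated angle.

In general, $Z'$ is central in $\g h^\theta$ because $Z$ commutes with $\g h^\theta$. Hence $\pi_\Sigma J$ vanishes on $\g a$ and on the non-Hermitian factors. On a Hermitian factor $\g n_j$ it is a real multiple of the complex structure $J_j$ of $N_j$. So if $\Sigma$ has constant angle $\varphi<\pi/2$, it has a Hermitian factor $N_j$. This factor contains a totally geodesic hyperbolic plane that is complex for $J_j$. The tangent plane of this surface is invariant under $\pi_\Sigma J$, so the surface also has angle $\varphi$.
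\end{proof}

A \emph{signed partition} $D$ is a finite, possibly empty, family of integers $d_j\ge2$ with signs $\varepsilon_j$. We put
\[\tau(D)=\sum_{d_j\text{ even}}\varepsilon_j\frac{d_j}2,\quad I(D)=\sum_j\binom{d_j+1}3,\quad|D|=\sum_jd_j,\quad\rk D=\sum_j\Bigl\lfloor\frac{d_j}2\Bigr\rfloor.\]
Reversing all the signs changes the sign of $\tau(D)$, so the choice between $Z$ and $-Z$ does not matter below. The blocks in the next proof are the signed Young diagrams familiar from the theory of nilpotent orbits \cite[Chapter~9]{CM}.

\begin{lemma}\label{lem:classical}
For the following algebras, the pairs $(\tau(\rho),I(\rho))$ are exactly the pairs $(\tau(D),I(D))$ of the signed partitions $D$ that satisfy the stated conditions:
\begin{enumerate}[i)]
\item $\g{su}_{p,q}$: $\rk D\le\min(p,q)$ and $|D|\le p+q$;
\item $\g{sp}_r(\R)$: $|D|\le2r$, and each odd part occurs an even number of times;
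\item $\g{so}^*_{2\ell}$, $\ell\ge5$: $|D|\le\ell$;
\item $\g{so}_{2,\ell}$, $\ell\ge5$: $|D|\le4$.
\end{enumerate}
\end{lemma}
\begin{proof}
The irreducible $\g s$-module of dimension $d$ is fixed by the three involutions, and it has $c(\lambda)=1$ and $b(\lambda)=(-1)^{d-1}$. The element $h=-2iz$ acts on it with eigenvalues $d-1,d-3,\dots,1-d$. The involution $S_\lambda$ acts on the corresponding eigenlines by alternating signs $\varepsilon,-\varepsilon,\dots$. Thus a column is a pair $(d,\varepsilon)$, and on its module
\[\tfrac12\tr(S_\lambda h)=\begin{cases}\varepsilon d/2,&d\text{ even},\\0,&d\text{ odd},\end{cases}\qquad\tfrac12\tr(h^2)=\binom{d+1}3 .\]
In cases i)--iii), $Z$ differs from $\frac i2S$ by a scalar. The form $(\cdot,\cdot)$ is the trace form in i) and ii), and half of it in iii). So $\tau(\rho)$ and $I(\rho)$ are the sums of the above quantities over the columns, halved in case iii). Columns with $d=1$ contribute nothing. We now apply Proposition~\ref{prop:blocks}.

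In i) the only condition is (T1). Each column contributes $\lfloor d/2\rfloor$ to both $p$ and $q$. A column with $d$ odd contributes one more to whichever of the two we choose. This gives the stated inequalities.

In ii) and iii), condition (T5) says that the columns with $d$ odd come in pairs of opposite signs. The columns with $d$ even are unrestricted in ii), and they come in pairs of equal signs in iii). In iii) we take one column from each pair.

In iv) we have $\g p=\operatorname{Hom}(\R^2,\R^\ell)$. The images of the maps in a two-dimensional subspace of $\g p$ span at most four dimensions. So $\rho$ is conjugate, under $\s{SO}_\ell$, into $\g{so}_{2,4}\cong\g{su}_{2,2}$. This subalgebra contains $Z$ and has the same normalized form, so iv) follows from i).
\end{proof}

To treat the exceptional spaces we pass to $\theta$-stable Levi subalgebras, a device used by No\"el \cite{Noel} in the study of nilpotent orbits.

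\begin{proposition}\label{prop:rank}
For every $M$ of rank $r$ and every morphism $\rho\colon\g s\to\g g$, there is a signed partition $D$ with $\rk D\le r$, $\tau(D)=\tau(\rho)$ and $I(D)=I(\rho)$.
\end{proposition}
\begin{proof}
We use induction on $\dim\g g$. Lemma~\ref{lem:classical} covers all classical Hermitian algebras up to isomorphism. So let $\g g$ be $\g e_6^{-14}$ or $\g e_7^{-25}$, and let $\rho\ne0$. Let $\g z$ be the centralizer of $\rho(\g s)$, which is $\theta$-invariant. We claim that $\g z\cap\g k\ne0$.

Let $H\in\g p$ be the image of $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)\in\g s$. If the claim fails, then $\g z\subset\g p$, and $\g z\oplus\R H$ is an abelian subspace of $\g p$. Hence $\dim\g z\le r-1$. On the other hand, $\dim\g z=\dim\g g^0-\dim\g g^2$, where $\g g^t$ is the $t$-eigenspace of $\ad H$.

Choose a maximal abelian subspace of $\g p$ containing $H$. We may write
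\begin{equation}\label{eq:H}
H=\sum_{j=1}^ra_jH_j,\qquad a_1\ge\dots\ge a_r\ge0,\qquad (H_j,H_l)=2\delta_{jl},
\end{equation}
where the $H_j$ are the coroots of the longest restricted roots. By the tables of restricted roots \cite[Chapter~X]{Helgason}, the eigenvalues of $\ad H$ have the following multiplicities, which are added when two values coincide:
\[\begin{array}{c|c|cccc}
&r&0&\pm2a_j&\pm a_j\pm a_l\ (j<l)&\pm a_j\\ \hline
\g e_6^{-14}&2&18&1&6&8\\
\g e_7^{-25}&3&31&1&8&0
\end{array}\]

Consider $\g e_6^{-14}$. If $a_1>a_2>0$, then $\dim\g g^2\le1+6+8$, so $\dim\g z\ge3$. Otherwise $\dim\g g^0\ge30$ and $\dim\g g^2\le20$. In both cases $\dim\g z>r-1$.

Consider $\g e_7^{-25}$. The twelve numbers $\pm a_j\pm a_l$ are the differences of ordered pairs of distinct terms in a list of four real numbers, namely $\frac12(\pm a_1\pm a_2\pm a_3)$ with an even number of minus signs. Let $f(t)$ count the terms equal to $t$. Then $\sum_tf(t)f(t+2)$ differences are equal to $2$, and $\sum_tf(t)^2-4$ differences are equal to $0$. Since $f$ has finite support, the Cauchy--Schwarz inequality gives $\sum_tf(t)f(t+2)<\sum_tf(t)^2$. So the first count exceeds the second by at most $3$. At most three of the numbers $\pm2a_j$ are equal to $2$. Therefore $\dim\g z\ge31-8\cdot3-3=4>r-1$. This proves the claim.

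Take a non-zero $Y\in\g z\cap\g k$, and let $\g l\subsetneq\g g$ be its centralizer. This $\theta$-invariant subalgebra contains $\rho(\g s)$. It also contains a maximal abelian subalgebra of $\g k$ through $Y$, which contains $Z$ and is a Cartan subalgebra of $\g g$. Hence $\g l$ is the direct sum of an ideal contained in $\g k$ and of non-compact simple ideals $\g l_1,\dots,\g l_u$. Each $\g l_i$ is Hermitian, with complex structure given by the component of $Z$ in it. The real ranks of the $\g l_i$ add up to at most $r$.

The roots of each $\g l_i$ are roots of $\g g$, and these all have the same length. So $(\cdot,\cdot)$ restricts to the normalized form of $\g l_i$. It follows that $\tau(\rho)$ and $I(\rho)$ are the sums of the corresponding numbers for the components $\g s\to\g l_i$. We take for $D$ the union of the signed partitions given by the induction hypothesis.
\end{proof}

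\begin{theorem}\label{th:each}
The set $\mathcal J(M)$ consists of $\pi/2$ and the angles $\arccos\bigl(|\tau(D)|/I(D)\bigr)$, where $D$ runs over the non-empty signed partitions that satisfy:
\begin{enumerate}[i)]
\item the conditions of Lemma~\ref{lem:classical}, if $M$ is classical;
\item $|D|\le4$, if $\g g=\g e_6^{-14}$;
\item $|D|\le6$, if $\g g=\g e_7^{-25}$.
\end{enumerate}
\end{theorem}
\begin{proof}
Part i) follows from Lemmas~\ref{lem:surface} and~\ref{lem:classical}. The two exceptional spaces contain complex totally geodesic submanifolds with isometry algebras $\g{so}_{2,8}$ and $\g{so}^*_{12}$, respectively \cite{Ihara}. So all the angles in ii) and iii) occur.

The signed partitions with $\rk D\le2$ give the cosines $0$, $\frac15$ and $1$, and these all occur with $|D|\le4$. By Proposition~\ref{prop:rank}, this proves ii).

The signed partitions with $\rk D\le3$ give the cosines \eqref{eq:J3}. All of them occur with $|D|\le6$, except $\frac19$, $\frac17$ and $\frac1{21}$. These three arise only from $(3,3,2)$, $(4,3)$ and $(5,2)$, which have $I(D)=9$, $14$ and $21$. It remains to exclude these values of $I(\rho)$ in $\g e_7^{-25}$.

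In the notation of \eqref{eq:H}, we have $I(\rho)=\frac12(H,H)=a_1^2+a_2^2+a_3^2$. On the $56$-dimensional module, $H$ has the eigenvalues $\pm a_j$, each eight times, and $\pm a_1\pm a_2\pm a_3$, each once. In particular, the $a_j$ are integers. The only possibilities are therefore $(3,0,0)$, $(2,2,1)$, $(3,2,1)$ and $(4,2,1)$. In the first case, $3$ is an eigenvalue and $1$ is not. In the other cases, $2$ has multiplicity at least eight and $0$ has multiplicity at most two. Both situations are impossible in a module of $\g{sl}_2$.
\end{proof}

We can now prove the second main result.

\begin{proof}[Proof of Theorem~B]
By Lemma~\ref{lem:surface} and Proposition~\ref{prop:rank}, every element of $\mathcal J_r$ has the stated form; the angle $\pi/2$ comes from $D=(3)$. Conversely, $\rk D\le r$ implies $|D|\le3r$. So by Theorem~\ref{th:each} all these angles occur for $\g g=\g{su}_{r,2r}$. In particular, their cosines are rational.

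Let $u/v\in[0,1]$ be a fraction in lowest terms. We show that
\begin{equation}\label{eq:sandwich}
r\ge4u+16v^{1/3}\ \Longrightarrow\ \arccos(u/v)\in\mathcal J_r\ \Longrightarrow\ u\le r\text{ and }v\le4r^3 .
\end{equation}
Put $P(k)=1^2+\dots+k^2$, so that $\binom{2k+2}3=4P(k)\le4k^3$. Then $|\tau(D)|\le\rk D$ and $I(D)\le4(\rk D)^3$ for every $D$. This gives the second implication.

For the first implication, let $w\ge1$ be an integer, and let $k$ be maximal with $P(k)\le w$. Then $k\le(3w)^{1/3}$. Also $w-P(k)\le k^2+2k\le3P(k)$, so $w-P(k)\le\frac34w$. Iterating, we can write any integer $w\ge0$ as $\sum_jP(k_j)$ with
\[\sum_jk_j\le\frac{(3w)^{1/3}}{1-(3/4)^{1/3}}\le16w^{1/3}.\]
Apply this to $w=v-u$. Let $D$ consist of the odd parts $2k_j+1$ and of $4u$ parts equal to $2$ with positive sign. Then $\tau(D)=4u$, $I(D)=4v$ and $\rk D\le4u+16v^{1/3}$. This proves \eqref{eq:sandwich}.

It follows that $\mathcal J=\arccos(\mathbb Q\cap[0,1])$ and that $|\mathcal J_r|\le4r^3(r+1)$. Finally, $\mathcal J_r$ is non-empty, and it contains $\arccos(u/v)$ for all coprime pairs with $1\le u\le r/8$ and $u\le v\le(r/32)^3$. For large $r$, the number of these pairs is at least a positive constant times $r^4$.
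\end{proof}

\end{document}
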